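\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,array}
\usepackage[T1]{fontenc}
\newcommand{\half}{\tfrac12}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\eK}{\mathcal{K}}
\newcommand{\eQ}{\mathcal{Q}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ads}{adS}
\DeclareMathOperator{\vol}{dvol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem*{theorem}{Theorem}
\begin{document}

\title[Half-BPS near-horizon geometries]{Near-horizon geometries with
sixteen supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the local form of every warped $\ads_4$ or $\ads_5$
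background of eleven-dimensional or type II supergravity which preserves
at least half of the supersymmetry. Nothing is assumed about the fluxes,
the warping, the topology or the orbits of the R-symmetry. Apart from
slicings of $\ads_6$ backgrounds, there are only $\ads_4\times S^7$,
$\ads_5\times S^5$, the families of D'Hoker--Estes--Gutperle and of
Lin--Lunin--Maldacena, and circle reductions without Romans mass.
\end{abstract}
\maketitle

\section{Motivation}

Holography attaches a superconformal field theory to the geometry near
the horizon of a brane, and one would like a list of the geometries which
can occur. Figueroa-O'Farrill \cite{JMF} (see also \cite{AFHS}) gave such
a list for $p$-branes at the apex of a Ricci-flat cone. The near-horizon
geometry is then a direct product $\ads_{p+2}\times M$. For
simply-connected $M$, the holonomy of the cone fixes both the geometry of
$M$ and the fraction $\mu$ of supersymmetry. In particular $\mu\geq\half$
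only for the round sphere.

A general background is warped, has fluxes along $M$, and may be singular
at brane sources. In this paper I find the list for $\mu\geq\half$ in
that generality, for $p=2$ and $p=3$.

The closest earlier results are of two kinds. The first kind makes no
ansatz for $M$. Backgrounds with $\mu>\half$ were classified for $p=3$ by
Beck, Gutowski and Papadopoulos \cite{BGP} and for $p=2$ by Haupt, Lautz
and Papadopoulos \cite{HLP}, for compact $M$ or under a related
hypothesis on the isometries. Recently Conti \cite{Conti} showed that for
$p=2$ in eleven dimensions, $\mu\geq\frac38$ forces $M$ to be 3-Sasaki.

The second kind reaches $\mu=\half$ by assuming that the R-symmetry acts
on round spheres in the metric. D'Hoker, Estes and Gutperle \cite{DEG}
solved type IIB with a factor $\ads_4\times S^2\times S^2$. Lin, Lunin
and Maldacena \cite{LLM} solved the eleven-dimensional theory with a
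factor $\ads_5\times S^2$, and a flux which they omitted was examined in
\cite{OWY}. Factors $\ads_5\times S^2$ in type IIB and $\ads_4\times S^3$
in type II were treated in \cite{OS} and \cite{MMP}. The families of
\cite{DEG,LLM} are often regarded as the most general ones, but I know of
no proof that the orbits must be two-spheres. The superalgebra does not
decide this: the $\so(4)$ in $\mathfrak{osp}(4|4)$ has orbits of
dimension $4$, $5$ or $6$ in known backgrounds.

I will prove that the two-spheres are forced in exactly the situations of
\cite{DEG} and \cite{LLM}, that $\ads_5\times S^5$ is the only
possibility for $p=3$ in type IIB, and that the Romans mass vanishes. The
only exceptions are slicings of backgrounds with larger $p$. The
arguments are local, so they apply to the regular part of a solution with
arbitrary sources. Two entries of the final table overlap with other
work. The entry for $p=2$ in eleven dimensions follows from \cite{Conti};
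I give a short proof which also applies away from the horizon. The
preprint \cite{Toda} studies massive $\ads_4$ backgrounds with
$\mu\geq\frac38$ and may contain the vanishing of the Romans mass for
$p=2$, so I claim no priority for that statement.

Section~2 reduces the problem to linear algebra at a point of the space
transverse to the brane. Section~3 solves it in each theory and ends with
the classification. Section~4 gives examples, some of which show that the
threshold $\half$ cannot be lowered, and Section~5 lists what remains
open.

\section{Killing spinors of warped horizons}

We regard the horizon as a Poincar\'e-invariant brane with an extra
scaling symmetry. This point of view is taken from \cite{GMMW}, where the
algebraic form of the spinors is prescribed by a wrapped brane. Here that
form will be derived.

\subsection{Supergravity backgrounds}

A Killing spinor is a Majorana spinor $\eps$ in eleven dimensions, or a
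pair $\eps=(\eps_1,\eps_2)$ of Majorana--Weyl spinors in type II, for
which the variations of the fermions vanish. It is determined by its
value at one point. Vector fields preserving the background act on
Killing spinors through the spinorial Lie derivative $\eL$.

In eleven dimensions the bilinears $K=\bar\eps\Gamma_{(1)}\eps$ and
$\Omega=\bar\eps\Gamma_{(2)}\eps$ obey \cite{GP}
\begin{equation}\label{eq:M}
d\Omega=\imath_KF~.
\end{equation}
In type II, in the string frame, let $K$ and $\tilde K$ be the sum and
the difference of $\bar\eps_1\Gamma_{(1)}\eps_1$ and
$\bar\eps_2\Gamma_{(1)}\eps_2$. Let $\Phi_0=\bar\eps_1\eps_2$ in IIA and
$\Phi_1=\bar\eps_1\Gamma_{(1)}\eps_2$ in IIB. Then \cite{Tomasiello}
\begin{align}
d\tilde K&=\imath_KH_3~,\label{eq:NS}\\
d(e^{-\phi}\Phi_0)&=F_0\tilde K+\imath_KF_2~,\label{eq:IIA}\\
d(e^{-\phi}\Phi_1)&=\tilde K\wedge F_1+\imath_KF_3~,\label{eq:IIB}
\end{align}
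up to nonzero numerical coefficients which will play no role. Here $F_0$
is the Romans mass. In every theory $K$ is a Killing vector preserving
all the fields \cite{GP,Tomasiello}. In eleven dimensions and in IIB we
shall also use the Jacobi identity \cite{FMP,FHM}
\begin{equation}\label{eq:jacobi}
\eL_{K(\eps,\eps)}\eps=0~.
\end{equation}
All bilinears are polarised in the usual way, as in $K(\eps,\eps')$.

By a \emph{horizon} I mean a background with metric
\begin{equation*}
g=e^{2\Delta}\left(\frac{g_{p+1}+dz^2}{z^2}+g_M\right)
=e^{2A}g_{p+1}+g_Y
\end{equation*}
all of whose fields are invariant under $\so(p+1,2)$. Here $g_{p+1}$ is
the Minkowski metric in coordinates $x^\mu$, $\Delta$ is a function on
$M$, and $e^A=e^\Delta/z$. The manifold $M$ is connected but need not be
complete. The transverse space is $Y=\RR^+\times M$, and $n$ denotes its
unit vector along $\partial_z$. From now on $p$ is $2$ or $3$. Notice
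that an invariant form of degree less than $p+2$ is pulled back from $M$.

\subsection{The supersymmetries of the brane}

A \emph{multiplet} is an $\so(p+1,2)$-submodule $\eK$ of the space of
Killing spinors, and its fraction is $\mu=\dim\eK/32$. The \emph{weight}
of an object is its eigenvalue under the dilatation
$x^\mu\partial_\mu+z\partial_z$, so translations have weight $-1$.

The dilatation is conjugate in $\so(p+1,2)$ to a boost. Evaluating
Killing spinors at a fixed point of the boost shows that the weights on
$\eK$ are $\pm\half$. Hence $\eK$ is a sum of spinor modules:
\begin{equation*}
\eK=\hat S\otimes V~,\qquad \eQ=S\otimes V~,
\end{equation*}
where $\eQ$ is the subspace of weight $-\half$. For $p=2$ we have
$\hat S=\RR^4$, $S=\RR^2$ and $V$ is real. For $p=3$ we have
$\hat S=\CC^4$, $S=\CC^2$, and $V$ and the tensor products are complex.
Put $N=\dim V$. Then $\mu=\half$ means $N=4$ for $p=2$ and $N=2$ for
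$p=3$.

Translations lower the weight, so the spinors in $\eQ$ are independent of
$x^\mu$. The spinor representation at a point is $S\otimes W$, with $W$ a
sum of spinor representations of $Y$. By Lorentz covariance and Schur's
lemma, the Killing spinor $Q=\zeta\otimes u$ has the value
$\zeta\otimes\eta(u)$, where $\eta:V\to W$ is linear and depends on the
point of $Y$.

For $Q'=\zeta'\otimes u'$ write $K(Q,Q')=T+Z$, with $T$ along the brane
and $Z$ along $Y$. By Lorentz invariance $Z$ contains the factor
$\zeta\wedge\zeta'$. Thus $K(Q,Q)$ is $e^{-A}|\eta(u)|^2$ times a null
translation, and Killing's equation makes this coefficient constant. It
defines a norm on $V$ for which $\eta$, rescaled by $e^{-A/2}$, is an
isometric embedding at every point. It follows that $T$ is always a
translation, and so $Z$ also preserves the background. We call the vector
fields $Z$ the \emph{central charges} of $\eK$.

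\subsection{Central charges}\label{sec:central}

A central charge has weight $-1$, so $Z=\alpha\,\partial_z+z^{-1}U$ for a
function $\alpha$ and a vector field $U$ on $M$. The equation $\eL_Zg=0$
reads
\begin{equation}\label{eq:Z}
U(\Delta)=\alpha~,\qquad U=\nabla\alpha~,\qquad
\nabla d\alpha=-\alpha\,g_M~.
\end{equation}
In particular $Z$ is determined by $\alpha$, and $\alpha$ vanishes at its
critical points. Hence \emph{if $M$ is compact there are no central
charges}.

Suppose instead that $Z\neq0$. The function $\alpha^2+|d\alpha|^2$ is a
positive constant, which we scale to $1$. Then $\alpha$ has no critical
points and we may write $\alpha=\cos\theta$. Equation \eqref{eq:Z} gives
locally $g_M=d\theta^2+\sin^2\theta\,g'$ and
$e^\Delta=e^{\Delta'}/\sin\theta$, with $g'$ and $\Delta'$ independent of
$\theta$. In the coordinates $x'=z\cos\theta$ and $z'=z\sin\theta$,
\begin{equation*}
g=e^{2\Delta'}\left(\frac{g_{p+1}+dx'^2+dz'^2}{z'^2}+g'\right)~,
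\qquad Z=\partial_{x'}~.
\end{equation*}
Now $Z$ and $\so(p+1,2)$ generate $\so(p+2,2)$, which therefore preserves
all the fields. Thus \emph{a horizon with a central charge is locally a
slicing of a warped $\ads_{p+3}$ background}. For $p=2$ in eleven
dimensions this enhancement is noted in \cite{Conti}.

Until Section~\ref{sec:result} we assume that $\eK$ has no central
charges.

\subsection{The algebraic constraints}

We use standard facts about the octonions $\OO$ \cite{Harvey}. In seven
dimensions vectors are identified with $\im\OO$, spinors with $\OO$, and
the Clifford action $\gamma_m$ with left multiplication by $m$. Put
\begin{equation*}
a\times b=\im(b\bar a)~,\qquad\text{so that}\qquad
\langle a\times b,m\rangle=\langle\gamma_ma,b\rangle~.
\end{equation*}
Since $\mathrm{Spin}(7)$ is transitive on unit spinors, at a given point
any one of them can be taken to be $1\in\OO$. In eight dimensions
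vectors and both kinds of chiral spinors are identified with $\OO$. In six
dimensions complex vectors are identified with $\Lambda^2\CC^4$.

Table~\ref{tab:Z} lists the coefficient of $\zeta\wedge\zeta'$ in $Z$, up
to a nonzero factor. Primes denote evaluation on $u'$. When $W$ has two
summands we write $\eta=(a,b)$. In type II these come from $\eps_1$ and
$\eps_2$, and in eleven dimensions they are the two chiralities. For
$p=3$ one takes a real part, but $\zeta\wedge\zeta'$ is an arbitrary
complex number, so $Z=0$ means that the complex expression vanishes.

\begin{table}[h!]
\centering
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|c|c|>{$}c<{$}|>{$}c<{$}|}\hline
Theory & $p$ & W & Z\\ \hline\hline
$D{=}11$ & 2 & \OO\oplus\OO & b'\bar a-b\bar a'\\
IIA & 2 & \OO\oplus\OO & a\times a'-b\times b'\\
IIB & 2 & \OO\oplus\OO & a\times a'+b\times b'\\
$D{=}11$ & 3 & \OO\otimes\CC & \eta\times\eta'\\
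IIA & 3 & \CC^4\oplus(\CC^4)^* & a\wedge a'+\star(b\wedge b')\\
IIB & 3 & \CC^4\oplus\CC^4 & a\wedge a'+b\wedge b'\\[3pt] \hline
\end{tabular}
\vspace{8pt}
\caption{Central charges. The map
$\star:\Lambda^2(\CC^4)^*\to\Lambda^2\CC^4$ is an invariant isomorphism.}
\label{tab:Z}
\end{table}

Each term in the table is the unique invariant pairing of its kind. The
relative sign in the first row is fixed by antisymmetry in $u,u'$, and in
IIB the two spinors contribute alike because they have the same
chirality. For the sign in the second row take
$\Gamma_\mu=\rho_\mu\otimes1\otimes\sigma_1$ and
$\Gamma_m=1\otimes\gamma_m\otimes i\sigma_2$, with $\rho_\mu$ real gamma
matrices on the brane. The chirality is $\sigma_3$, and
$\Gamma_0\Gamma_m=-\rho_0\otimes\gamma_m\otimes\sigma_3$ changes sign
with it. In type II, the part of $\tilde K$ along $Y$ is given by the
entry of the table with the relative sign reversed.

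Scaling gives further constraints. Let $\beta$ be a closed $k$-form which
is translation-invariant and has weight $-1$. Its components purely along
the brane are constant, because $d\beta=0$. A constant $k$-form has
weight $k$, so these components vanish.

We apply this to bilinears of $Q=\zeta\otimes u$ with itself. Here $K$ is
a translation, and its contraction with a form on $M$ is zero. By
\eqref{eq:NS}, $\tilde K$ is closed. It has no components along $Y$, so
it vanishes. By \eqref{eq:IIB}, $e^{-\phi}\Phi_1$ is then closed, and it
vanishes for the same reason. After a constant rescaling we obtain
\begin{equation}\label{eq:norms}
|a(u)|=|b(u)|=|u|\quad\text{in type II},\qquad
\re\langle a(u),b(u)\rangle=0\quad\text{in IIB}.
\end{equation}
In eleven dimensions with $p=3$, the four-form lives on $M$, so $\Omega$
is closed by \eqref{eq:M}. Its components along the brane are governed by
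the complex bilinear square of $\eta(u)$, whence
\begin{equation}\label{eq:null}
\eta(u)\cdot\eta(u)=0~.
\end{equation}
Below, $u_i$ is an orthonormal basis of $V$, and $a_i=a(u_i)$,
$b_i=b(u_i)$.

\subsection{The R-symmetry}\label{sec:R}

Let $\mu=\half$, in eleven dimensions or in IIB. It is known that the
Killing spinors generate a superconformal algebra \cite{BGGP}. I repeat
the argument in order to extract a formula for the R-symmetry vectors.

Identify $\eK$ with the odd part of $\mathfrak{osp}(4|4)$ or
$\su(2,2|2)$. Write the odd bracket of that algebra as $K_0+R_0$, with
values in $\so(p+1,2)$ and in $\mathfrak r=\so(V)$ or $\mathfrak u(V)$
respectively. Normalise it so that $K_0=K$ on $\eQ$, which is possible
because $Z=0$. Every nontrivial irreducible summand of $\Sym^2\eK$
contains vectors of weight $-1$, and these lie in $\Sym^2\eQ$. Hence the
equivariant map $R=K-K_0$ factors through the trivial summand, which is a
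copy of $\mathfrak r$. Its values are invariant under $\so(p+1,2)$, so
they are Killing vectors of $M$, and they act on Killing spinors through
the multiplicity space alone.

Comparing \eqref{eq:jacobi} with the Jacobi identity of the
superconformal algebra gives
$\eL_{R(\eps,\eps)}\eps=R_0(\eps,\eps)\eps$. A generic
$\eps\in\hat S\otimes V$ has rank $N$, since $N\leq4$. Therefore
$\eL_{R(\eps,\eps)}=R_0(\eps,\eps)$ on all of $\eK$, first for generic
$\eps$ and then by continuity. We obtain an effective action
$X\mapsto R_X$ of $\mathfrak r$ on $M$, which preserves the background
and induces the defining representation on $V$.

Now fix a point with $x^\mu=0$, and let $B\in\so(p+1,2)$ be the boost in
the $(x^0,z)$-plane fixing it. At that point
$\eL_BQ'=\pm\half\Gamma_0\Gamma_nQ'$. Take $Q=\zeta\otimes u$ and
$Q'=\zeta\otimes u'$. The trivial component of their product
$Q\cdot\eL_BQ'$ is a multiple of $u'u^\dagger-uu'^\dagger$. The multiple
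is proportional to the Killing form of $B$ with the null translation
defined by $\zeta$, and so it is nonzero. Since $K_0$ is tangent to
anti-de~Sitter space, the component of $R(Q,\eL_BQ')$ along $m\in TM$ is
\begin{equation*}
\pm\half\,\bar Q\,\Gamma_m\Gamma_0\Gamma_nQ'\ \propto\
\re\langle\eta(u),\Gamma_m\Gamma_n\eta(u')\rangle~.
\end{equation*}
Consequently, for $X$ in $\so(V)$ or $\su(V)$,
\begin{equation}\label{eq:R}
\langle R_X,m\rangle=\kappa\,
\tr\left(\eta^\dagger\,\Gamma_m\Gamma_n\,\eta\,X\right)~,
\end{equation}
with $\kappa$ independent of $X$ and $m$.

We shall combine this with an elementary fact. \emph{If $\su(2)$ acts
effectively on $M$ by Killing vectors which span at most two dimensions
at each point, then on a dense open set $M$ is locally a warped product
of a round $S^2$ over a base. Two commuting actions of this kind give
$S^2\times S^2$.} Indeed, $\su(2)$ has no two-dimensional subalgebra, and
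a nonzero Killing vector cannot vanish on an open set. The stabiliser is
therefore a line on a dense open set. This line defines an equivariant
map to $\RR P^2$, necessarily a submersion. The stabiliser fixes the
fibre pointwise and rotates the tangent plane of the orbit, so fibres and
orbits are orthogonal. The orbits are round and the action permutes the
fibres isometrically, which gives the warped product. For two actions use
the map to $\RR P^2\times\RR P^2$.

\section{Horizons with sixteen supersymmetries}

I now solve $Z=0$, together with \eqref{eq:norms} and \eqref{eq:null}, in
each theory. A multiplet with $\mu\geq\half$ contains one with
$\mu=\half$, so except in the first subsection we take $N=4$ for $p=2$
and $N=2$ for $p=3$.

\subsection{Membranes in eleven dimensions}\label{sec:M2}

Let $p=2$ and assume only $N\geq3$. At a point, choose the $u_i$ to
diagonalise $|a(u)|^2$. Since $|a|^2+|b|^2=|u|^2$, the $a_i$ are mutually
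orthogonal and so are the $b_i$. Put $q_{ij}=b_j\bar a_i$. The condition
$Z=0$ says that $q_{ij}=q_{ji}$. Taking norms gives
$|a_i||b_j|=|a_j||b_i|$, so $|a_i|=c$ and $|b_i|=s$ are independent of
$i$.

Polarising $|b\bar a|^2=|a|^2|b|^2$ gives, for $i\neq j$,
\begin{equation*}
\langle q_{ii},q_{jj}\rangle=-\langle q_{ij},q_{ji}\rangle=-c^2s^2~.
\end{equation*}
As $|q_{ii}|=cs$, this forces $q_{jj}=-q_{ii}$. With three indices we get
$q_{11}=-q_{22}=q_{33}=-q_{11}$, so $cs=0$. All the $\eta(u)$ therefore
have one chirality, which by continuity is the same throughout $Y$.

Becker and Becker \cite{BB} showed that a Poincar\'e-invariant background
with two internal spinors of the same chirality has the form
\begin{equation}\label{eq:M2}
g=H^{-\frac23}g_{2+1}+H^{\frac13}g_8~,\qquad
F=\pm\vol_{2+1}\wedge dH^{-1}+F_Y~,
\end{equation}
where $F_Y$ is a self-dual four-form on $Y$ and the rescaled spinors are
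parallel for $g_8$. Three such spinors reduce the holonomy to
$\mathrm{Sp}(2)$. We have not used scale invariance, and so have proved
more than we need: \emph{a Poincar\'e-invariant membrane background with
$N\geq3$ translation-invariant supersymmetries and no central charges has
the form \eqref{eq:M2} with $g_8$ hyperk\"ahler.}

On a horizon, $F_Y$ has no leg along $dz$, so self-duality makes it
vanish. The remaining term in $F$ must be a multiple of the volume form
of $\ads_4$. Since $H^{-1}=e^{3\Delta}z^{-3}$, this makes $\Delta$
constant. With $r=2z^{-1/2}$ we find
$g_8=e^{3\Delta}(dr^2+\frac14r^2g_M)$. This is a hyperk\"ahler cone, so
$M$ is 3-Sasaki up to scale \cite{Baer}, which is the result of
\cite{Conti}.

If $N\geq4$, the holonomy algebra lies in the stabiliser of four chiral
spinors, namely $\su(2)\oplus\su(2)$ acting on $\HH\oplus\HH$. The
curvature operators of a cone annihilate the Euler vector. The covariant
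derivative of that vector is the identity, so both of its components in
$\HH\oplus\HH$ are nonzero on a dense set. A nonzero element of $\su(2)$
has no kernel on $\HH$. Hence the cone is flat, and the horizon is
locally $\ads_4\times S^7$.

\subsection{Threebranes in eleven dimensions}\label{sec:LLM}

Let $p=3$. By \eqref{eq:null}, the map $j=\sqrt2\re\eta$ is a real
isometry of $V$ into $\OO$, and $\sqrt2\,\eta(u)=j(u)-i\,j(iu)$. At a
point choose the frame so that $j(u_1)=1$, and put $e=j(iu_1)$. The
imaginary part of $\eta(u_1)\times\eta(u_2)=0$ gives
\begin{equation*}
j(iu_2)=-\,e\times j(u_2)=j(u_2)\,e~.
\end{equation*}
So $j$ identifies $V$ with a quaternion subalgebra $\HH\subset\OO$. The
complex structure becomes right multiplication $r_e$, and $\su(V)$
consists of the left multiplications $l_X$ with $X\in\im\HH$.

Let $P$ be the orthogonal projection of $\OO$ onto $\HH$. Then
\begin{equation}\label{eq:proj}
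\eta\eta^\dagger=\half(1-i\,r_e)P~,\qquad P=\half(1\pm\gamma_{4567})~,
\end{equation}
where the directions $4,\dots,7$ span $\HH^\perp$. The second formula
holds because $\gamma_{123}=\pm\gamma_{4567}$ acts as $-1$ on $\HH$ and
as $+1$ on $\HH^\perp$.

On $W$ the matrix $\Gamma_m$ acts as $\pm i\gamma_m$. The trace in
\eqref{eq:R} is real, so it is proportional to
$\tr_\HH(P\gamma_m\gamma_nl_X)$. Decompose $m=m_1+m_2$ and $n=n_1+n_2$
along $TY=\im\HH\oplus\HH^\perp$, and expand the bivector $m\wedge n$.
The mixed terms exchange $\HH$ and $\HH^\perp$ and do not contribute. The
term $m_2\wedge n_2$ is skew and commutes with $\gamma_X$ for every
$X\in\im\HH$. It therefore acts on $\HH$ as right multiplication by an
imaginary quaternion, which is orthogonal to $l_X$. The term
$m_1\wedge n_1$ acts as left multiplication by $\half[m_1,n_1]$. Thus
\begin{equation*}
R_X\ \propto\ [n_1,X]~.
\end{equation*}
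These vectors span at most a plane. By Section~\ref{sec:R}, on the dense
open set where $n_1\neq0$ the manifold $M$ is locally a warped product of
$S^2$ over a four-manifold $B_4$. The sphere is tangent to $\im\HH$.

Invariance under $\su(2)$ gives $F=\vol_{S^2}\wedge f_2+f_4$, with $f_2$
and $f_4$ forms on $B_4$. It remains to show that $f_4=0$ (compare
\cite{OWY}, which works in another signature). The components of the
Killing spinor equation along the brane say that
$(dA+\lambda F)\cdot\eta(u)=0$, for a nonzero constant $\lambda$.
Multiply by $\eta^\dagger$ and take the trace over $V$, using
\eqref{eq:proj}. The term $dA$ gives zero, since $l_X$ and $l_Xr_e$ are
traceless. The term $F$ gives a nonzero multiple of $F_{4567}$. Hence $F$
vanishes on $\HH^\perp$. So does $\vol_{S^2}\wedge f_2$. The projection
of $\HH^\perp$ to $TB_4$ is an isomorphism because $n_1\neq0$, and
therefore $f_4=0$.

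We have reached the ansatz of \cite{LLM}, with Killing spinors which are
doublets of $\su(2)$. Its general solution is given there in terms of a
solution of the continuous Toda equation (see also \cite{GMMW}).

\subsection{Type IIB with $p=2$}

By \eqref{eq:norms}, $b_i=v_ia_i$ for the unit vectors
$v_i=a_i\times b_i$, and
$t=\langle a_1,b_2\rangle=-\langle a_2,b_1\rangle$. Recall the identity
\begin{equation*}
\langle a\times b,c\times d\rangle=
\langle a,c\rangle\langle b,d\rangle-\langle a,d\rangle\langle b,c\rangle
+\Psi(a,b,c,d)~,
\end{equation*}
in which $\Psi$ is totally antisymmetric; it is the Cayley form up to
sign. The condition $Z=0$ gives
\begin{equation*}
-1=\langle a_1\times a_2,b_1\times b_2\rangle=t^2+\Psi(a_1,a_2,b_1,b_2)~.
\end{equation*}
It follows that
\begin{equation*}
\langle v_1,v_2\rangle=t^2+\Psi(a_1,b_1,a_2,b_2)=1+2t^2~.
\end{equation*}
Hence $t=0$ and $v_1=v_2$. The same holds for every pair of indices. So
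$b=\gamma_va$ for a single unit vector $v$, and the eight spinors
$a_i,b_i$ form an orthonormal basis of $\OO$.

Thus $\gamma_v$ is a complex structure which identifies $\OO$ with
$V\otimes\CC$. Each $X\in\so(V)$ extends to an element
$\hat X\in\su(4)=\spin(v^\perp)\subset\spin(7)$ satisfying $\hat Xa=aX$
and $\hat Xb=bX$. Up to sign the trace in \eqref{eq:R} is then
$\tr_\OO(\gamma_m\gamma_n\hat X)$, a multiple of the Killing form of
$\spin(7)$. Therefore
\begin{equation*}
R_X\ \propto\ \hat X\cdot n~,
\end{equation*}
with $\hat X$ acting on vectors.

Since $v^\perp\otimes\CC=\Lambda^2(V\otimes\CC)$, the tangent space
decomposes under $\so(V)=\su(2)\oplus\su(2)$ as
\begin{equation*}
TY=(\mathbf1,\mathbf1)\oplus(\mathbf3,\mathbf1)\oplus(\mathbf1,\mathbf3)~.
\end{equation*}
Each $\su(2)$ moves $n$ in at most two directions. By
Section~\ref{sec:R}, on a dense open set the horizon is locally
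$\ads_4\times S^2\times S^2$ warped over a surface. All the fields are
invariant, and the Killing spinors are doublets of both copies of
$\su(2)$. This is the ansatz of \cite{DEG}, where its general solution is
given, up to $\mathrm{SL}(2,\RR)$, in terms of two harmonic functions on
the surface.

\subsection{Type IIB with $p=3$}\label{sec:D3}

Here $a_1\wedge a_2=-b_1\wedge b_2$. So $b=aU$, where $U$ is unitary and
$\det U=-1$. By \eqref{eq:norms}, $U$ is also antihermitian. Each
eigenvalue is then $i$ or $-i$, and their product is $-1$, so $U=\pm i$.
Multiplication by $i$ on $S\otimes W$ is the action of
$\pm\Gamma_{0123}$. Hence, for all spinors in $\eQ$, the complex spinor
$\eps_1+i\eps_2$ has one and the same chirality along the brane.

A copy of $\hat S$ in $\eK$ is determined by its values over one point of
$\ads_5$, where it is equivariant under $\so(4,1)$. In the Einstein frame
it therefore has the form used in \cite{GMSW},
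\begin{equation*}
\eps_1+i\eps_2=e^{\Delta/2}
\left(\psi\otimes\xi_1+\psi^c\otimes\xi_2^c\right)~,
\end{equation*}
where $\psi$ runs over the Killing spinors of $\ads_5$ and $\xi_1,\xi_2$
are spinors on $M$. When $\psi$ has weight $-\half$, the spinors $\psi$
and $\psi^c$ have opposite chiralities along the brane. So one of
$\xi_1,\xi_2$ vanishes for all $u$. The two cases are exchanged by
$\eps_2\mapsto-\eps_2$, with the accompanying sign changes of the fields,
and we may take $\xi_2=0$.

In that case it is shown in \cite[eq.~(3.9) and the adjacent text]{GMSW},
by a local argument, that $\Delta$ is constant, that the three-forms
vanish, and that $\xi=\xi_1$ obeys
\begin{equation}\label{eq:GMSW}
D_m\xi=-\tfrac i2\gamma_m\xi~,\qquad \gamma^m\mathcal P^*_m\,\xi=0~.
\end{equation}
Here $\gamma_m$ are hermitian gamma matrices on $M$, $\mathcal P$ is the
field strength of the axion-dilaton, and $D$ includes its composite
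connection. We have two pointwise independent solutions $\xi,\xi'$.

Suppose that $\mathcal P\neq0$ on an open set. There
$\gamma^m\mathcal P^*_m$ squares to zero and its kernel equals its image.
The $\gamma_m$ are self-adjoint for the invariant symplectic form $C$ on
spinors, so $C(\xi,\xi')=0$. Differentiating with \eqref{eq:GMSW} gives
$C(\xi,\gamma_m\xi')=0$. These are all six components of $\xi\wedge\xi'$,
which contradicts independence.

The axion-dilaton is therefore constant, and $\xi,\xi'$ are ordinary real
Killing spinors. They define two parallel spinors of equal chirality on
the cone over $M$ \cite{Baer}, whose holonomy algebra then lies in
$\su(2)$ acting on $\HH\oplus\RR^2$. The argument with the Euler vector
in Section~\ref{sec:M2} shows that the cone is flat. The horizon is
locally $\ads_5\times S^5$.

\subsection{Type IIA}

For spinors in $\eQ$ the vector $K$ is a translation, and \eqref{eq:IIA}
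reduces to
\begin{equation}\label{eq:mass}
d(e^{-\phi}\Phi_0)=F_0\tilde K~.
\end{equation}
We first deduce that $F_0=0$.

Let $p=3$. The condition $Z=0$ says that $b(V)$ is the annihilator of
$a(V)$. The scalar $\Phi_0$ is built from the pairing of $b$ with $a$, so
it vanishes. On the other hand $\tilde K$ is given by
$2a_1\wedge a_2\neq0$. Hence $F_0=0$.

Let $p=2$. Define linear maps $s$ and $c$ on $\Lambda^2V$ by
\begin{equation*}
s(u\wedge u')=\langle a,b'\rangle-\langle a',b\rangle~,\qquad
c(u\wedge u')=a\times a'~.
\end{equation*}
Equation \eqref{eq:mass} says that there are nowhere vanishing functions
$h_1,h_2$ with
\begin{equation}\label{eq:sc}
d\bigl(h_1\,s(\omega)\bigr)=F_0\,h_2\,c(\omega)
\qquad\text{for every }\omega\in\Lambda^2V~.
\end{equation}
Suppose that $F_0\neq0$. Since $c$ is nowhere zero, there is a connected
open set on which $s\neq0$. We work at a point of this set.

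By \eqref{eq:norms} and $Z=0$ we have $a_j\bar a_i=b_j\bar b_i$ for all
$i,j$. Choose the frame so that $a_1=1$, and put $q=b_1$. The equations
with $i=1$ give $b_j=a_jq$. Since $s\neq0$, the unit octonion $q$ is not
real. The other equations become $a_j\bar a_i=(a_jq)(\bar q\bar a_i)$.
Multiply on the right by $q$ and use the Moufang identity
$((xq)w)q=x(qwq)$ to obtain
\begin{equation*}
(a_j\bar a_i)q=a_j(\bar a_iq)~.
\end{equation*}
For $2\leq i<j\leq4$ this means that $q$ lies in the quaternion algebra
$\HH_{ij}$ generated by $a_i$ and $a_j$. If the three algebras were
distinct, $q$ would lie both in
$\HH_{23}\cap\HH_{24}=\RR\oplus\RR a_2$ and in
$\HH_{23}\cap\HH_{34}=\RR\oplus\RR a_3$, and would be real. So two of
them coincide. It follows that $a(V)$ is itself a quaternion algebra
$\HH$, and that it contains $q$.

Identifying $V$ with $\HH$, we have
\begin{equation*}
s(x\wedge y)=2\langle x,y\im q\rangle~,\qquad
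\langle c(x\wedge y),m\rangle=\langle mx,y\rangle~.
\end{equation*}
Right and left multiplications by imaginary quaternions are the two
summands of $\Lambda^2V=\Lambda^2_+\oplus\Lambda^2_-$. Thus $s$ vanishes
on exactly one summand, and $c$ is injective on that summand. By
continuity the summand is the same throughout our open set. Taking
$\omega\neq0$ in it contradicts \eqref{eq:sc}. Hence $F_0=0$.

A massless horizon lifts locally to a horizon in eleven dimensions, and
$\eK$ lifts to a multiplet which is invariant along the new direction.
The $\partial_z$-component of a central charge is unchanged by the lift.
By \eqref{eq:Z} the lifted multiplet has no central charges, and
Sections~\ref{sec:M2} and \ref{sec:LLM} apply to it.

\subsection{The classification}\label{sec:result}

Together with Section~\ref{sec:central}, these results prove the
following.

\begin{theorem}
Consider a warped $\ads_{p+2}\times M^d$ background of eleven-dimensional
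or type II supergravity, with $p=2$ or $3$, which has a multiplet of at
least sixteen Killing spinors.
\begin{enumerate}
\item If the multiplet has no central charges, as is always the case for
compact $M$, then on a dense open set the background is locally as in
Table~\ref{tab:main}.
\item Otherwise the background is locally a slicing of a warped
$\ads_{p+3}$ background.
\end{enumerate}
\end{theorem}

\begin{table}[h!]
\centering
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|c|c|c|l|}\hline
$d$ & $p$ & Theory & Local geometry\\ \hline\hline
7 & 2 & $D{=}11$ & $\ads_4\times S^7$\\
6 & 2 & IIA & $F_0=0$; a reduction of $\ads_4\times S^7$\\
  & 2 & IIB & $\ads_4\times S^2\times S^2$ over a surface, as in \cite{DEG}\\
  & 3 & $D{=}11$ & $\ads_5\times S^2$ over a four-manifold, as in \cite{LLM}\\
5 & 3 & IIA & $F_0=0$; a reduction of the previous entry\\
  & 3 & IIB & $\ads_5\times S^5$\\[3pt] \hline
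\end{tabular}
\vspace{8pt}
\caption{Horizons with $\mu\geq\half$ and no central charges}
\label{tab:main}
\end{table}

In the second case with $p=2$, the theorem can be applied once more. So
near a generic point every half-BPS horizon either appears in the table
or is a slicing of a supersymmetric warped $\ads_6$ background. The
latter include the $\ads_7$ backgrounds, and are the subject of
\cite{Passias,AFRT,AFPRT,DGKU}.

\section{Examples}

Every row of Table~\ref{tab:main} is realised. I recall some known
solutions, along with others which show what happens below $\mu=\half$.

\subsection{Seven dimensions}

A compact $M$ with $\mu\geq\half$ is a smooth quotient of the round
$S^7$, and these quotients are listed in \cite{dMFGM}. At $\mu=\frac38$
one finds all the non-spherical 3-Sasaki manifolds of \cite{JMF}.

\subsection{Six dimensions}

\begin{itemize}
\item In type IIA the reduction is along a Killing vector of $S^7$ which
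fixes four Killing spinors. It lies in $\su(2)\oplus\su(2)$, and so is
conjugate to $(k_1i,k_2i)$ acting on $\HH\oplus\HH$. Up to rescalings
there is a single parameter. The value $k_1=k_2$ gives
$\ads_4\times\CC P^3$ \cite{NP}, and $k_2=0$ gives the D2--D6 horizon
recovered in \cite{MMP}. At $\mu=\frac38$ there are solutions with
$F_0\neq0$ \cite{DLMTV}.
\item In type IIB the family contains the duals of three-dimensional
linear quivers \cite{ABEG}. They have fivebrane sources, and so fall
outside any classification which needs $M$ to be smooth and compact.
\item In eleven dimensions the family contains the horizons of fivebranes
wrapped on Riemann surfaces \cite{GM}.
\end{itemize}

\subsection{Five dimensions}

In type IIB, let $M$ be compact and let the fields be globally defined,
without duality monodromy. Section~\ref{sec:D3} gives $M=S^5/\Gamma$,
where $\Gamma$ fixes two parallel spinors and so lies in
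$\mathrm{SU}(2)$. Such a group fixes a circle pointwise, whence $M=S^5$.
The next possible fraction is $\frac14$, at which all Sasaki--Einstein
manifolds appear \cite{JMF}.

In type IIA, examples come from the solutions of \cite{GM} with an
additional isometry. At $\mu=\frac14$ the Romans mass can again be
nonzero \cite{AFPT}.

\section{Conclusions}

For branes on cones, half of the supersymmetry singles out the round
sphere. We have seen that warping, fluxes and sources add only the two
families of \cite{DEG} and \cite{LLM}, circle reductions, and slicings of
$\ads_6$ backgrounds. As a consequence, a geometric supergravity dual of
a three-dimensional $N=4$ or four-dimensional $N=2$ superconformal theory
has to be assembled from the local pieces in Table~\ref{tab:main}.

The theorem does not say which local solutions extend to global ones with
acceptable sources and quantised fluxes. Nor does it cover $p=1$, where
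the spinors on the brane are reducible and the three-forms can have legs
along anti-de~Sitter space. The closest case left open here is $p=2$ and
$\mu=\frac38$ in type IIB. The derivation of $b=\gamma_va$ used only two
spinors at a time, so it holds there too and provides a starting point.

\begin{thebibliography}{99}

\bibitem{JMF} J.M. Figueroa-O'Farrill, \emph{Near-horizon geometries of
supersymmetric branes}, talk at SUSY '98 (July 1998).

\bibitem{AFHS} B.S. Acharya, J.M. Figueroa-O'Farrill, C.M. Hull and
B. Spence, \emph{Branes at conical singularities and holography},
hep-th/9808014.

\bibitem{BGP} S.W. Beck, J.B. Gutowski and G. Papadopoulos,
\emph{AdS$_5$ backgrounds with 24 supersymmetries}, arXiv:1601.06645.

\bibitem{HLP} A.S. Haupt, S. Lautz and G. Papadopoulos, \emph{AdS$_4$
backgrounds with $N>16$ supersymmetries in 10 and 11 dimensions},
arXiv:1711.08280.

\bibitem{Conti} A. Conti, \emph{$\mathcal N=3$ supersymmetric AdS$_4$
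solutions in $d=11$ supergravity}, arXiv:2610.00468.

\bibitem{DEG} E. D'Hoker, J. Estes and M. Gutperle, \emph{Exact half-BPS
type IIB interface solutions I}, arXiv:0705.0022.

\bibitem{LLM} H. Lin, O. Lunin and J. Maldacena, \emph{Bubbling AdS space
and 1/2 BPS geometries}, hep-th/0409174.

\bibitem{OWY} E. \'O Colg\'ain, J.-B. Wu and H. Yavartanoo, \emph{On the
generality of the LLM geometries in M-theory}, arXiv:1010.5982.

\bibitem{OS} E. \'O Colg\'ain and B. Stefa\'nski, \emph{A search for
AdS$_5\times S^2$ IIB supergravity solutions dual to $\mathcal N=2$
SCFTs}, arXiv:1107.5763.

\bibitem{MMP} N.T. Macpherson, J. Montero and D. Prins,
\emph{Mink$_3\times S^3$ solutions of type II supergravity},
arXiv:1712.00851.

\bibitem{Toda} \emph{A Toda for massive IIA}, arXiv:2612.49071.

\bibitem{GMMW} J.P. Gauntlett, O.A.P. Mac Conamhna, T. Mateos and
D. Waldram, \emph{AdS spacetimes from wrapped M5 branes}, hep-th/0605146.

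\bibitem{GP} J.P. Gauntlett and S. Pakis, \emph{The geometry of $D=11$
Killing spinors}, hep-th/0212008.

\bibitem{Tomasiello} A. Tomasiello, \emph{Generalized structures of
ten-dimensional supersymmetric solutions}, JHEP \textbf{03} (2012) 073.

\bibitem{FMP} J.M. Figueroa-O'Farrill, P. Meessen and S. Philip,
\emph{Supersymmetry and homogeneity of M-theory backgrounds},
hep-th/0409170.

\bibitem{FHM} J.M. Figueroa-O'Farrill, E. Hackett-Jones and
G. Moutsopoulos, \emph{The Killing superalgebra of ten-dimensional
supergravity backgrounds}, hep-th/0703192.

\bibitem{Harvey} F.R. Harvey, \emph{Spinors and calibrations}, Academic
Press, 1990.

\bibitem{BGGP} S. Beck, U. Gran, J. Gutowski and G. Papadopoulos,
\emph{All Killing superalgebras for warped AdS backgrounds},
arXiv:1710.03713.

\bibitem{BB} K. Becker and M. Becker, \emph{M-theory on eight-manifolds},
hep-th/9605053.

\bibitem{Baer} C. B\"ar, \emph{Real Killing spinors and holonomy},
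Commun. Math. Phys. \textbf{154} (1993) 509.

\bibitem{GMSW} J.P. Gauntlett, D. Martelli, J. Sparks and D. Waldram,
\emph{Supersymmetric AdS$_5$ solutions of type IIB supergravity},
hep-th/0510125.

\bibitem{Passias} A. Passias, \emph{A note on supersymmetric AdS$_6$
solutions of massive type IIA supergravity}, arXiv:1209.3267.

\bibitem{AFRT} F. Apruzzi, M. Fazzi, D. Rosa and A. Tomasiello, \emph{All
AdS$_7$ solutions of type II supergravity}, arXiv:1309.2949.

\bibitem{AFPRT} F. Apruzzi, M. Fazzi, A. Passias, D. Rosa and
A. Tomasiello, \emph{AdS$_6$ solutions of type II supergravity},
arXiv:1406.0852.

\bibitem{DGKU} E. D'Hoker, M. Gutperle, A. Karch and C.F. Uhlemann,
\emph{Warped AdS$_6\times S^2$ in type IIB supergravity I},
arXiv:1606.01254.

\bibitem{dMFGM} P. de Medeiros, J.M. Figueroa-O'Farrill, S. Gadhia and
E. M\'endez-Escobar, \emph{Half-BPS quotients in M-theory: ADE with a
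twist}, arXiv:0909.0163.

\bibitem{NP} B.E.W. Nilsson and C.N. Pope, \emph{Hopf fibration of
eleven-dimensional supergravity}, Class. Quantum Grav. \textbf{1} (1984)
499.

\bibitem{DLMTV} G.B. De Luca, G. Lo Monaco, N.T. Macpherson,
A. Tomasiello and O. Varela, \emph{The geometry of $\mathcal N=3$ AdS$_4$
in massive IIA}, arXiv:1805.04823.

\bibitem{ABEG} B. Assel, C. Bachas, J. Estes and J. Gomis,
\emph{Holographic duals of $D=3$ $\mathcal N=4$ superconformal field
theories}, arXiv:1106.4253.

\bibitem{GM} D. Gaiotto and J. Maldacena, \emph{The gravity duals of
$\mathcal N=2$ superconformal field theories}, arXiv:0904.4466.

\bibitem{AFPT} F. Apruzzi, M. Fazzi, A. Passias and A. Tomasiello,
\emph{Supersymmetric AdS$_5$ solutions of massive IIA supergravity},
arXiv:1502.06620.

\end{thebibliography}
\end{document}
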